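\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\KL}{KL}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title[Sublogarithmic Helly numbers for orthogonal stars]{Sublogarithmic Helly numbers for orthogonal star transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

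\begin{document}

\begin{abstract}
Building on a theorem of Kaiser and Rabinovich, Mart\'inez-Sandoval and Olvera-Sampieri proved the following for $r=\lfloor\log_2d\rfloor+2$. Given $r$ finite families of compact connected sets in $\R^d$, if each rainbow choice is met by one axis-parallel hyperplane, then one of the families is met by an orthogonal star. We show that $r=(4+o(1))\log d/\log\log d$ colors suffice. This also improves the uncolored bound of Kaiser and Rabinovich.

The result follows from a dimension-free statement. If none of $r$ families has an orthogonal star transversal, then some rainbow choice has hyperplane transversals in only an $r^{-\Omega(r)}$ fraction of the coordinate directions. We show that this fraction is optimal up to the constant in the exponent. We also prove that the Helly number of the problem is $\Omega((\log d)^{2/3}/\log\log d)$, even without colors, which answers a question of Kaiser and Rabinovich in the negative.
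\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orthogonal stars and the Kaiser--Rabinovich question}

A Helly-type theorem produces a transversal for a large family from transversals for its small subfamilies. In the problem considered here, the small subfamilies are met by \emph{axis-parallel hyperplanes} $\{y\in\R^d:y_i=c\}$, and the large family should be met by an \emph{orthogonal star}
\[
 S_x:=\{y\in\R^d:y_i=x_i\text{ for some }i\in[d]\},\qquad x\in\R^d.
\]
All families in this paper are finite, connected sets are nonempty, and $\log$ is the natural logarithm.

Let $H_d$ be the least $k$ with the following property: a family of compact connected sets in $\R^d$ has an orthogonal star transversal as soon as any $k$ or fewer of its members are met by one axis-parallel hyperplane. Working with the equivalent language of separated $d$-intervals, Kaiser and Rabinovich \cite[Theorem~4.5]{KR} proved that
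\begin{equation}\label{eq:KR}
 H_d\le\lfloor\log_2(d+1)\rfloor+1.
\end{equation}
The higher-dimensional form of this bound was recently used by Keller \cite{Keller} to determine Hadwiger--Debrunner numbers. Testing pairs is not enough once $d\ge3$, and Kaiser and Rabinovich raised the following question (see also \cite[Question~1.1]{BGS}).

\begin{problem}\label{prob:KR}
Let $k\ge3$. Is $H_d\le k$ in every dimension $d$?
\end{problem}

Bar\'at, Gy\'arf\'as, and S\'ark\"ozy \cite{BGS} obtained an approximate positive answer: testing $k$-tuples guarantees a star that meets a $\frac{k-1}{k+1}$ fraction of the family.

\subsection{Colorful orthogonal stars below the logarithm}

Mart\'inez-Sandoval and Olvera-Sampieri \cite{MO} introduced two colorful parameters. A \emph{rainbow choice} from nonempty families $\F_1,\ldots,\F_r$ consists of one member of each. The number $c_d$ is the least $r$ such that, for families of compact connected sets in $\R^d$, if each rainbow choice is met by one axis-parallel hyperplane, then some $\F_j$ has an orthogonal star transversal. The number $h_d$ is the least $k$ for which this conclusion holds with $d+1$ families when only rainbow subfamilies of size at most $k$ are tested. Their main result \cite[Theorem~1.3]{MO} is
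\begin{equation}\label{eq:MO}
 c_d\le\lfloor\log_2d\rfloor+2.
\end{equation}
In particular $c_d\le d+1$. Repeating one family, or ignoring some colors, therefore gives
\[
 H_d\le h_d\le c_d.
\]
They ask whether $h_d$ and $c_d$ tend to infinity, and whether either has logarithmic order \cite[Section~7]{MO}. Our main theorem answers the second question negatively. It improves both \eqref{eq:KR} and \eqref{eq:MO} by an unbounded factor.

\begin{theorem}\label{thm:main}
As $d\to\infty$,
\[
 c_d\le(4+o(1))\frac{\log d}{\log\log d}.
\]
Consequently the same bound holds for $h_d$ and $H_d$.
\end{theorem}

\subsection{Counting directions and the limits of independent sampling}

For sets $F^1,\ldots,F^r\subset\R^d$, let $T(F^1,\ldots,F^r)$ be the set of $i\in[d]$ such that some hyperplane $\{y_i=c\}$ meets all of them. Let $\eps_r$ be the least number with the following property. In every dimension $d$, any $r$ families of compact connected sets, none of which has an orthogonal star transversal, admit a rainbow choice with
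\[
 |T(F^1,\ldots,F^r)|\le\eps_rd.
\]
Thus $c_d\le r$ whenever $\eps_rd<1$. Directions were already counted in \cite[Theorem~4.6]{KR}: a family has an orthogonal star transversal if each pair of members has transversals in at least half of the directions.

The proof of \eqref{eq:MO} uses a KKMS-type theorem to find one star, and then samples a member of each color independently near that star. A given direction survives with probability at most $2^{1-r}$. The computation of the rainbow pushability of the cube in \cite[Theorem~1.7]{MO} shows that this sampling step is tight. Nevertheless, $\eps_r$ decays faster than any exponential.

\begin{theorem}\label{thm:fraction}
We have $\eps_r=r^{-\Theta(r)}$. More precisely,
\[
 \frac1{2\,r!\,(8r)^r}\le\eps_r\le r^{-(1/4-o(1))r}.
\]
\end{theorem}

For the upper bound, every color receives its own random star. An entropy estimate and a fixed point argument show that half of the colors can remove almost all of a uniformly random set $W\subseteq[d]$ from $T$. The complement of $W$ is uniformly random as well, so the other half of the colors can do the same for it. The entropy estimate is a variant of the pinning, or correlation rounding, argument of Montanari \cite{Montanari} and of Raghavendra and Tan \cite{RT}. The lower bound uses digraphs constructed by Anbalagan, Huang, Lovett, Norin, Vetta, and Wu \cite{AHLNVW}.

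\subsection{Lower bounds for the Helly numbers}

To our knowledge, no lower bound larger than $3$ was known for any of $H_d$, $h_d$, and $c_d$; see \cite{BGS,MO}. We show that all three grow like a power of $\log d$ at least.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for all sufficiently large $d$,
\[
 c_d\ge h_d\ge H_d\ge c\,\frac{(\log d)^{2/3}}{\log\log d}.
\]
\end{theorem}

Hence Problem~\ref{prob:KR} has a negative answer for every $k$, and $h_d,c_d\to\infty$. A separate small example gives $c_6=c_7=4$ (Proposition~\ref{prop:six}). Theorems~\ref{thm:main} and \ref{thm:lower} do not match, so the exact order of the three Helly numbers remains open.

\subsection{Convex $(n,D)$-bodies}

A \emph{convex $(n,D)$-body} is an $n$-tuple $(K_1,\ldots,K_n)$ of possibly empty convex sets in $\R^D$. A family of them is \emph{strongly intersecting} if, for some $i$, the $i$th components share a point. It is \emph{weakly intersecting} if there are $p_1,\ldots,p_n\in\R^D$ such that each member satisfies $p_i\in K_i$ for some $i$. The bounds of \cite[Theorem~6.1]{KR} and \cite[Theorem~1.8]{MO} in this setting have order $(\log n)^D$. We save a factor of order $(\log\log n)^D$.

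\begin{corollary}\label{cor:bodies}
There are integers $r_n=(4+o(1))\log n/\log\log n$ such that the following holds for every $D\ge1$. If every rainbow choice from $r_n^D$ nonempty families of convex $(n,D)$-bodies is strongly intersecting, then one of the families is weakly intersecting.
\end{corollary}

\subsection{Organization of the paper}

Section~\ref{sec:encoding} passes to separated intervals. Section~\ref{sec:upper} proves all the upper bounds. Section~\ref{sec:sharp} completes the proof of Theorem~\ref{thm:fraction}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. These three sections can be read independently. Section~\ref{sec:open} discusses open problems. The standard tools we use, and one continuity check, are collected in Appendix~\ref{app:tools}.

\section{The multitrack encoding: evasive families and avoidance rules}\label{sec:encoding}

A \emph{$d$-interval} is a tuple $F=(F_1,\ldots,F_d)$ of compact intervals, which may be empty. The indices $i\in[d]$ are called \emph{tracks}. A point $x\in\R^d$ \emph{misses} $F$ if $x_i\notin F_i$ for all $i$. A family of $d$-intervals is \emph{evasive} if every $x\in\R^d$ misses one of its members. We write
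\[
 T(F^1,\ldots,F^r):=\{i\in[d]:F^1_i\cap\cdots\cap F^r_i\ne\varnothing\}.
\]
As in \cite[Proposition~2.1]{MO}, a compact connected set may be replaced by the tuple of its coordinate projections. This preserves $T$, and a family has no orthogonal star transversal exactly when it becomes evasive.

Our examples are all described by saying which member is missed by a given point.

\begin{definition}
Let $\Omega$ be a finite set of tracks and $N\ge1$. An \emph{avoidance rule} assigns to each $x\in[N]^\Omega$ and each $a\in\Omega$ a possibly empty set $F_a(x)\subseteq[N]$ of consecutive integers with $x_a\notin F_a(x)$.
\end{definition}

\begin{lemma}\label{lem:rule}
Given an avoidance rule with $\Omega\subseteq[d]$, there is a family of boxes in $\R^d$ with no orthogonal star transversal and with the following property. For each of its boxes $B_1\times\cdots\times B_d$ there is an $x\in[N]^\Omega$ such that $F_a(x)\subseteq B_a$ for all $a\in\Omega$.
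\end{lemma}

\begin{proof}
Put $F_a(x)=\varnothing$ for $a\notin\Omega$. For $x\in[N]^\Omega$ and $e\in[d+1]$, take the box whose $a$th side is $\conv F_a(x)$ if this is nonempty, and $\{N+e\}$ otherwise. Given $y\in\R^d$, let $x_a$ be a point of $[N]$ nearest to $y_a$, and choose $e$ so that $N+e$ is not a coordinate of $y$. If $y_a\in\conv F_a(x)$, then $x_a\in F_a(x)$, which is excluded. So $S_y$ is disjoint from the box indexed by $(x,e)$.
\end{proof}

\section{Clearing a random half and the main transversal theorem}\label{sec:upper}

The upper bounds all come from the following statement.

\begin{proposition}\label{prop:half}
Let $2\le k<m$ be integers, and let $0<\delta\le1/4$ satisfy $m(1-\delta^2)^{k-1}\le1/2$. Put
\[
 \beta:=m2^m(12\delta)^{m-k}.
\]
If $\F_1,\ldots,\F_m$ are evasive families of $d$-intervals and $W$ is a uniformly random subset of $[d]$, then
\[
 \E\min_{F^1\in\F_1,\ldots,F^m\in\F_m}|T(F^1,\ldots,F^m)\cap W|\le\beta d.
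\]
\end{proposition}

We will choose a random member of each color and examine the tracks one at a time. The aim is that, given what has been seen so far, the next track survives with probability at most $1/2$. This can fail only if some point is nearly certain to be covered by nearly all colors. We first bound the frequency of such points for one color on average, and then make the bound uniform.

\subsection{An entropy estimate for one color}

Let $P\subset\R$ be a finite nonempty set containing all endpoints of all intervals occurring in $\F_1,\ldots,\F_m$. In this subsection we fix one color and omit its index. For each $x\in P^d$, fix a member $F(x)$ missed by $x$ and signs $\sigma_i(x)\in\{-1,1\}$ such that
\[
 F_i(x)\cap P\subseteq L_i(x):=\{p\in P:\sigma_i(x)(p-x_i)>0\}.
\]
Note that $L_i(x)$ is a set of consecutive points of $P$ that does not contain $x_i$.

Let $w_1,\ldots,w_d$ be probability measures on $P$, and let $X\in P^d$ have independent coordinates $X_i\sim w_i$. Independently of $X$, let $Z\subseteq[d]$ contain each track independently with probability $\delta$. We observe only the tracks in $Z$, so we put
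\[
 Y_i:=\begin{cases}(X_i,\sigma_i(X)),&i\in Z,\\ *,&i\notin Z.\end{cases}
\]
A set in a subscript denotes the corresponding subtuple. Fix a continuous function $\psi:[0,1]\to[0,1]$ that equals $0$ on $[0,1-3\delta]$ and $1$ on $[1-2\delta,1]$. For $S\subseteq[d]\setminus\{i\}$ and $p\in P$, define
\[
 f_{i,S}(p):=\Pr\bigl(p\in L_i(X)\mid Y_S\bigr),
 \qquad
 g_{i,S}(p):=\E\,\psi\bigl(f_{i,S}(p)\bigr).
\]
Thus $g_{i,S}(p)$ is a smoothed version of the probability that observing $Y_S$ makes $p$ nearly certain to be covered on track $i$.

\begin{lemma}\label{lem:entropy}
Let $U\subseteq[d]$, and let $S_i\subseteq U\setminus\{i\}$ for each $i\in U$. Then
\[
 \sum_{i\in U}\sum_{p\in P}w_i(p)\,g_{i,S_i}(p)\le11\delta|U|.
\]
\end{lemma}

\begin{proof}
Fix $i\in U$ and a value of $Y_{S_i}$. Let $\nu$ be the conditional law of $X_i$, and put $R:=\{p:f_{i,S_i}(p)>1-3\delta\}$. If $R$ is nonempty, then with conditional probability at least $1-6\delta$ both $\min R$ and $\max R$ lie in $L_i(X)$. In that case $R\subseteq L_i(X)$, and so $X_i\notin R$. Hence $\nu(R)\le6\delta$. Inequality \eqref{eq:gibbs} with $\varphi=-(\log2)\mathbf 1_R$ gives
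\[
 \KL(\nu\,\|\,w_i)\ge-6\delta\log2-\log\Bigl(1-\frac{w_i(R)}2\Bigr)\ge\frac{w_i(R)-9\delta}2.
\]
Since $\psi(f_{i,S_i})\le\mathbf 1_R$, averaging over $Y_{S_i}$ yields
\begin{equation}\label{eq:onetrack}
 \sum_pw_i(p)\,g_{i,S_i}(p)\le9\delta+2I(X_i;Y_{S_i})\le9\delta+2I(X_i;Y_{U\setminus\{i\}}),
\end{equation}
where $I$ denotes mutual information.

For $z\subseteq U$ and $i\in U\setminus z$, put $\alpha(i,z):=I(X_i;X_z,\sigma_z(X))$. The coordinates of $X$ are independent, so \eqref{eq:super} gives
\[
 \sum_{i\in U\setminus z}\alpha(i,z)
 \le I(X_{U\setminus z};X_z,\sigma_z(X))
 =I(X_{U\setminus z};\sigma_z(X)\mid X_z)\le|z|\log2.
\]
The set $Z':=(Z\cap U)\setminus\{i\}$ is independent of $X$ and is determined by $Y_{U\setminus\{i\}}$. Hence $I(X_i;Y_{U\setminus\{i\}})=\E\,\alpha(i,Z')$. Moreover, $Z'$ is independent of the event $i\notin Z$, on which it equals $Z\cap U$. Therefore
\[
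 (1-\delta)\sum_{i\in U}I(X_i;Y_{U\setminus\{i\}})
 =\E\sum_{i\in U\setminus Z}\alpha(i,Z\cap U)\le\delta|U|\log2.
\]
As $\log2\le1-\delta$, summing \eqref{eq:onetrack} over $i\in U$ proves the lemma.
\end{proof}

\subsection{Balancing the measures and ordering the tracks}

Lemma~\ref{lem:entropy} averages over points and over tracks. We remove the first average by moving $w_i$ onto the worst points, and the second by examining the worst tracks early. One fixed point achieves both.

From now on a superscript $j$ indicates the color. Give each track a position $u_i\in[0,d]$. For $\xi\in[0,1]$ put $S_i(\xi):=\{i'\ne i:u_{i'}\le u_i+\xi\}$, and define
\[
 G^j_i(p):=\int_0^1g^j_{i,S_i(\xi)}(p)\,d\xi,
 \qquad
 \Gamma_i:=\frac1m\sum_{j=1}^m\max_{p\in P}G^j_i(p).
\]
These quantities depend continuously on $w=(w^j_i)$ and $u=(u_i)$; see Appendix~\ref{app:continuity}.

\begin{lemma}\label{lem:balance}
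There are $w$ and $u$ such that $\Gamma_i\le12\delta$ for every $i\in[d]$.
\end{lemma}

\begin{proof}
The pairs $(w,u)$ form a compact convex set. Assign to $(w,u)$ the set of all pairs $(\widetilde w,\widetilde u)$ such that, for all $i$ and $j$,
\begin{enumerate}[label=(\alph*)]
\item $\widetilde w^j_i$ is supported on the points where $G^j_i$ is maximal;
\item $\widetilde u_i=0$ if $\Gamma_i>12\delta$, and $\widetilde u_i=d$ if $\Gamma_i<12\delta$.
\end{enumerate}
This correspondence has nonempty convex values, and its graph is closed by continuity. By Kakutani's theorem it has a fixed point $(w,u)$.

Suppose that $\Gamma_{i_0}>12\delta$ for some $i_0$, so that $u_{i_0}=0$. At most $d-1$ positions are then positive. Hence one of the intervals $(n,n+1]$, $n=0,\ldots,d-1$, contains no position. The set $U:=\{i:u_i\le n\}$ contains $i_0$. Every $i\in U$ has $u_i<d$, so $\Gamma_i\ge12\delta$ by (b). Also $S_i(\xi)\subseteq U\setminus\{i\}$ for all $i\in U$ and all $\xi$, by the choice of $n$. Using (a), and then Lemma~\ref{lem:entropy} for each $j$ and $\xi$, we obtain
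\[
 12\delta|U|\le\sum_{i\in U}\Gamma_i
 =\frac1m\sum_{j=1}^m\int_0^1\sum_{i\in U}\sum_pw^j_i(p)\,g^j_{i,S_i(\xi)}(p)\,d\xi
 \le11\delta|U|,
\]
a contradiction.
\end{proof}

\subsection{Coupling with a random half}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Take $w$ and $u$ from Lemma~\ref{lem:balance}, and renumber the tracks so that $u_1\le\cdots\le u_d$. Sample all $X^j$, $Z^j$, and $\xi^j$ independently, where each $\xi^j$ is uniform in $[0,1]$. Put $K^j_i:=L^j_i(X^j)$ if $i\in Z^j$, and $K^j_i:=P$ otherwise. Thus $K^j_i$ is determined by $Y^j_i$. Let
\[
 Q:=\{i\in[d]:K^1_i\cap\cdots\cap K^m_i\ne\varnothing\}.
\]
A nonempty intersection of compact intervals contains one of their endpoints, so
\begin{equation}\label{eq:TinQ}
 T\bigl(F^1(X^1),\ldots,F^m(X^m)\bigr)\subseteq Q.
\end{equation}

Fix a track $i$. Let $\G$ be the $\sigma$-algebra generated by $\xi^j$ and $Y^j_{S_i(\xi^j)}$ for all $j\in[m]$. Since $[i-1]\subseteq S_i(\xi^j)$, the set $Q\cap[i-1]$ is $\G$-measurable. The colors remain independent conditionally on $\G$, and
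\[
 f^j(p):=\Pr\bigl(p\in L^j_i(X^j)\mid\G\bigr)=f^j_{i,S_i(\xi^j)}(p).
\]
Define the \emph{core} of color $j$ as
\[
 C^j:=P\cap\conv\{p\in P:f^j(p)\ge1-\delta\}.
\]
The cores are independent and $\G$-measurable, and each consists of consecutive points of $P$. Whenever both ends of $C^j$ lie in $L^j_i(X^j)$, so does all of $C^j$. Hence $f^j\ge1-2\delta$ on $C^j$. For each fixed $p$ it follows that
\[
 \Pr(p\in C^j)\le G^j_i(p)\le\gamma_j:=\max G^j_i.
\]
The average of the $\gamma_j$ is $\Gamma_i\le12\delta$.

Let $B$ be the event that some point lies in more than $m-k$ cores. On $B$, the largest left endpoint of those cores lies in all of them. So there is a $j$ for which $\min C^j$ lies in at least $m-k$ other cores. Conditioning on $C^j$ and using the union bound and Maclaurin's inequality, we get
\[
 \Pr(B)\le m\sum_{\substack{J\subseteq[m]\\|J|=m-k}}\ \prod_{j\in J}\gamma_j
 \le m\binom mk(12\delta)^{m-k}\le\beta.
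\]

Outside $B$, every point lies outside at least $k$ cores. If $p\notin C^j$, then
\[
 \Pr(p\in K^j_i\mid\G)=1-\delta+\delta f^j(p)\le1-\delta^2,
\]
because the event $i\in Z^j$ is independent of $\G$ and $X^j$ together. If $i\in Q$, then for some $j$ the point $\min K^j_i$ lies in all the other sets $K^{j'}_i$. By conditional independence, outside $B$ we therefore have
\[
 \Pr(i\in Q\mid\G)\le m(1-\delta^2)^{k-1}\le\tfrac12.
\]
Put $\theta_i:=\Pr(i\in Q\mid Q\cap[i-1])$. Then $\theta_i\le\frac12+\Pr(B\mid Q\cap[i-1])$, and hence
\begin{equation}\label{eq:theta}
 \E\max\{\theta_i-\tfrac12,0\}\le\beta.
\end{equation}

We finish with a standard sequential coupling, of the kind used by Marton \cite{Marton}. Let $V_1,\ldots,V_d$ be independent and uniform in $[0,1]$. Generate a copy of $Q$ track by track, including $i$ exactly when $V_i<\theta_i$. The set $W:=\{i:V_i\ge1/2\}$ is uniformly random, and \eqref{eq:theta} says that $\Pr(i\in Q\cap W)\le\beta$. Thus $\E|Q\cap W|\le\beta d$. By \eqref{eq:TinQ}, every value of $Q$ with positive probability contains $T(F^1,\ldots,F^m)$ for some rainbow choice. This proves the proposition.
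\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:fraction}]
Let $r$ be large, and let $\F_1,\ldots,\F_r$ be evasive families of $d$-intervals. Put
\[
 m:=\lfloor r/2\rfloor,\qquad
 k:=\Bigl\lceil\frac m{\log m}\Bigr\rceil+1,\qquad
 \delta:=\sqrt{\frac{\log(2m)}{k-1}}=m^{-1/2+o(1)}.
\]
These parameters satisfy the hypotheses of Proposition~\ref{prop:half}, and $\beta=m^{-(1/2-o(1))m}$. Let $W\subseteq[d]$ be uniformly random. Apply the proposition to $\F_1,\ldots,\F_m$ with $W$, and to $\F_{m+1},\ldots,\F_{2m}$ with $[d]\setminus W$. For some value of $W$, the two minima sum to at most $2\beta d$. Combine the two minimizing choices, and add any member of $\F_r$ if $r$ is odd. The resulting rainbow choice satisfies
\begin{equation}\label{eq:final}
 |T(F^1,\ldots,F^r)|\le2\beta d=r^{-(1/4-o(1))r}d.
\end{equation}
The error term depends only on $r$.
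\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eta>0$ and let $r=\lceil(4+\eta)\log d/\log\log d\rceil$. Then $r\log r=(4+\eta+o(1))\log d$, so the right-hand side of \eqref{eq:final} is less than $1$ for large $d$. Hence any $r$ evasive families have a rainbow choice with $T=\varnothing$, and so $c_d\le r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bodies}]
The preceding proof allows empty components, so it gives the case $D=1$ for compact components. Arbitrary intervals can first be shrunk to compact ones that retain a witness point for each of the finitely many required strong intersections, as in \cite[Appendix~A.2]{MO}. By \cite[Proposition~6.2]{MO}, if the assertion holds with $m_1$ colors for $(n,D_1)$-bodies and with $m_2$ colors for $(n,D_2)$-bodies, then it holds with $m_1m_2$ colors for $(n,D_1+D_2)$-bodies. Induction on $D$ completes the proof.
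\end{proof}

\section{Dominated digraphs and sharpness of the fraction}\label{sec:sharp}

The construction in this section lets the colors act in some order. Each color cuts the track into cells that are unlikely to contain the point it must avoid, and then selects a cell at random. This works provided that the point to be avoided is nearly independent of the selections that have yet to be made. The following result supplies an order with that property.

\begin{lemma}[{\cite[Theorem~4.4]{AHLNVW}}]\label{lem:digraph}
For all positive integers $\kappa$ and $r$ there is a finite digraph, without loops and without directed cycles of length at most $r$, in which every set of at most $\kappa$ vertices has a common in-neighbor.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:fraction}]
Put
\[
 q:=8r,\qquad N:=8rq^r,\qquad \eta:=(8r^2q^r)^{-2},\qquad
 \kappa:=\lceil r!\,r\,\eta^{-1}\log N\rceil,
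\]
and let $\Lambda$ be the vertex set of a digraph given by Lemma~\ref{lem:digraph}.

Given a probability measure $\nu$ on $[N]$, cut $[N]$ from left to right into \emph{cells}. Each cell is taken as long as possible subject to being a singleton or having measure at most $1/(4r)$. Two consecutive cells have total measure greater than $1/(4r)$, so there are at most $q$ cells. Add empty cells to obtain exactly $q$, and number them by $[q]$.

The set $\Omega$ of tracks consists of all tuples $(\pi,\omega_1,\ldots,\omega_r)$, where $\pi$ is a permutation of $[r]$ and $\omega_k\in[q]^\Lambda$. We regard $\omega=(\omega_1,\ldots,\omega_r)$ as uniformly random and write $\omega_{<k}=(\omega_1,\ldots,\omega_{k-1})$. For $x\in[N]^\Omega$ and fixed $\pi$, the coordinate $x_{(\pi,\omega)}$ is then a random variable, which we denote by $x_\pi$. Call $\lambda\in\Lambda$ \emph{influential} for $x$ if
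\[
 I\bigl(x_\pi;\omega_k(\lambda)\mid\omega_{<k}\bigr)>\eta
 \qquad\text{for some $\pi$ and $k$.}
\]
For fixed $\pi$ and $k$, these quantities sum over $\lambda$ to at most $\log N$, by \eqref{eq:super}. So at most $\kappa$ vertices are influential. Choose a vertex $\lambda(x)$ with an arc to each of them.

The avoidance rule of color $j$ is defined as follows. On the track $(\pi,\omega)$, put $k=\pi(j)$ and form the cells of the conditional law of $x_\pi$ given $\omega_{<k}$. \emph{Select} the cell numbered $\omega_k(\lambda(x))$. Use this cell if it does not contain $x_{(\pi,\omega)}$, and use the empty set otherwise.

Now let $x^1,\ldots,x^r\in[N]^\Omega$ be arbitrary. Draw an arc $j\to j'$ if $\lambda(x^{j'})$ is influential for $x^j$. A loop or a directed cycle would give a closed walk of length at most $r$ on $\Lambda$, so there is none. Hence there is a permutation $\pi$ with $\pi(j')<\pi(j)$ for every arc $j\to j'$. Fix this $\pi$, write $x^j$ for the random variable $x^j_\pi$, and rename each color $j$ as $\pi(j)$. With $\lambda_k$ denoting the vertex chosen by color $k$, we have
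\begin{equation}\label{eq:noinfluence}
 I\bigl(x^j;\omega_k(\lambda_k)\mid\omega_{<k}\bigr)\le\eta\qquad(j\le k).
\end{equation}

By averaging, choose $t\in[N]$ with $\sum_j\Pr(x^j=t)\le r/N$. Let $A_k$ be the event that the cells selected by colors $1,\ldots,k$ all contain $t$, with $A_0$ the sure event. Given $\omega_{<k}$, exactly one value of $\omega_k(\lambda_k)$ makes color $k$ select the cell containing $t$. Thus $\Pr(A_k)=q^{-k}$.

Let $D_j$ be the event that $x^j$ and $t$ lie in the same cell of color $j$. It is determined by $x^j$ and $\omega_{<j}$. The cell containing $t$ either has conditional measure at most $1/(4r)$ or equals $\{t\}$. Hence
\[
 \Pr(D_j\cap A_{j-1})\le\frac{q^{-(j-1)}}{4r}+\Pr(x^j=t).
\]
Let $k\ge j$. The variable $\omega_k(\lambda_k)$ is independent of $\omega_{<k}$, so by \eqref{eq:noinfluence} its mutual information with the pair $(x^j,\omega_{<k})$ is at most $\eta$. By Pinsker's inequality, their joint law is within total variation distance $\sqrt\eta$ of the product law. Therefore
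\[
 \Pr(D_j\cap A_k)\le q^{-1}\Pr(D_j\cap A_{k-1})+\sqrt\eta.
\]
Iterating this for $k=j,\ldots,r$ and summing over $j$ gives
\[
 \sum_{j=1}^r\Pr(D_j\cap A_r)\le\frac{q^{-r}}4+\frac rN+r^2\sqrt\eta=\frac{q^{-r}}2.
\]
On $A_r\setminus\bigcup_jD_j$, every color uses its selected cell, and all these cells contain $t$. So the $r$ rules have a common point on at least $|\Omega|/(2\,r!\,q^r)$ tracks. Lemma~\ref{lem:rule}, with $d=|\Omega|$, turns the rules into the required families of boxes.
\end{proof}

\section{Separated intervals and lower constructions}\label{sec:lower}

The dimension of the preceding example is enormous, and its colors follow different rules. Here we build a single rule on far fewer tracks.

\begin{proposition}\label{prop:construction}
For every sufficiently large $r$ there is an avoidance rule $F$ on a set $\Omega$ with $\log|\Omega|=O((r\log r)^{3/2})$ that has the following property. For all $x^1,\ldots,x^r\in[N]^\Omega$ there is a track $a$ with $F_a(x^1)\cap\cdots\cap F_a(x^r)\ne\varnothing$.
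\end{proposition}

A track will consist of $r$ short descriptions of dyadic intervals. A description is too short to determine an interval on its own. It nearly does so once the parent of the interval is known to contain $x_b$ for a nearby track $b$. We find a track where all descriptions can be decoded by taking a fixed point among product measures and sampling from it. This last step follows the self-purification argument for large games of Kalai \cite{Kalai} and of Azrieli and Shmaya \cite{AS}.

\subsection{The tracks and the rule}

Choose a prime $q$ with $4r^6\le q\le8r^6$, and put
\[
 M:=r^2,\quad N:=2^M,\quad
 \rho:=\bigl\lceil\sqrt{2r\log(4r)}\,\bigr\rceil,\quad
 \Delta:=(9rq^2)^{\rho+1},\quad
 \ell:=\lceil\log_2(4\Delta)\rceil.
\]
Identify $[N]$ with $\{0,1\}^M$ in lexicographic order. A \emph{node} is a binary word $v$ of length $|v|\le M$. We write $J(v)\subseteq[N]$ for the interval of words with prefix $v$. If $v$ is nonempty, its parent $v^-$ is obtained by deleting its last bit. For $s\in\mathbb F_q$ we use the standard polynomial fingerprint
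\[
 \phi_s(v):=\sum_{i=1}^{|v|}v_is^i\in\mathbb F_q.
\]
Two distinct nodes of the same length have equal fingerprints for at most $M$ values of $s$.

A \emph{head} is a pair $(n,h)$, where $0\le n\le M$ and $h$ is a word of length $\ell$ over the alphabet $\{0,1\}^2$. Two heads are \emph{adjacent} if they are equal or if, in some order, they have the form
\[
 (n,h_1\cdots h_\ell)\qquad\text{and}\qquad(n+1,h_2\cdots h_{\ell+1}).
\]
Each head is adjacent to at most $9$ heads. A \emph{letter} is a head together with a pair $(s,z)\in\mathbb F_q^2$. The set $\Omega$ of tracks consists of all $r$-tuples $a=(a_1,\ldots,a_r)$ of letters. Thus $|\Omega|=((M+1)4^\ell q^2)^r$. Since $\ell=O(\rho\log r)$, we have $\log|\Omega|=O((r\log r)^{3/2})$. In particular, for large $r$,
\begin{equation}\label{eq:size}
 r|\Omega|<2^M.
\end{equation}

For $a\in\Omega$ and $j\in[r]$, let $\mathcal N(a,j)$ be the set of tracks $b$ satisfying two conditions: the heads of $a_k$ and $b_k$ are adjacent for all $k\in[r]$, and $a_k\ne b_k$ for at most $\rho$ indices $k\ne j$. Then $|\mathcal N(a,j)|\le9q^2(9rq^2)^\rho\le\Delta$. Note that $\mathcal N(a,j)$ depends on $a_j$ only through its head.

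A \emph{marking} assigns a bit $\mu(v)$ to every nonempty node. Given a marking, the \emph{head of a node} $v$ is $(|v|,h)$, where $h$ consists of the last $\ell$ terms of the sequence
\[
 \bigl(v_i,\mu(v_1\cdots v_i)\bigr),\qquad i=1,\ldots,|v|,
\]
padded on the left with $(0,0)$ if $|v|<\ell$. A node and its parent have adjacent heads. Given also $x\in[N]^\Omega$, call a nonempty node $v$ a \emph{candidate} for $(a,j)$ if
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $x_b\in J(v^-)$ for some $b\in\mathcal N(a,j)$, and
\item\label{C2} the head of $v$ is the head of $a_j$.
\end{enumerate}

\begin{lemma}\label{lem:marking}
For every $x\in[N]^\Omega$ there is a marking under which each pair $(a,j)$ has fewer than $M$ candidates.
\end{lemma}

\begin{proof}
Choose the marking uniformly at random. Fix $(a,j)$, and let $(n,h)$ be the head of $a_j$. Condition \ref{C1} does not involve the marking, and at most $2\Delta$ nodes of length $n$ satisfy it. Keep only those whose last $\min\{n,\ell\}$ bits are the ones prescribed by $h$.

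If $n\le\ell$, at most one node remains. Otherwise any two remaining nodes differ within their first $n-\ell$ bits, so their heads involve the marks of disjoint sets of nodes. Hence they satisfy \ref{C2} independently, each with probability $2^{-\ell}$. The probability of at least $M$ candidates is thus at most $(2\Delta)^M2^{-\ell M}\le2^{-M}$. By \eqref{eq:size}, a union bound over all pairs $(a,j)$ completes the proof.
\end{proof}

Fix such a marking for every $x$. Call a candidate $v$ for $(a,j)$ \emph{confirmed} if $\phi_s(v)=z$, where $(s,z)$ is the pair in the letter $a_j$. The rule is now as follows. If, for some $j\in[r]$, there is a confirmed candidate $v$ for $(a,j)$ with $x_a\notin J(v)$, choose any such $v$ and put $F_a(x):=J(v)$. Otherwise put $F_a(x):=\varnothing$. This is an avoidance rule by construction.

\subsection{Finding a common point}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
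Let $x^1,\ldots,x^r\in[N]^\Omega$. By \eqref{eq:size} there is a $t\in[N]$ different from all their coordinates. Write $t^{(n)}$ for its prefix of length $n$.

For $y\in[0,M]^r$, define a random track $a$ as follows. Let $U_j\in[0,1)$ and $s_j\in\mathbb F_q$, $j\in[r]$, be uniform and independent, and put $n_j:=\lfloor y_j+U_j\rfloor$. The letter $a_j$ consists of the head of $t^{(n_j)}$ under the marking of $x^j$, together with the pair $(s_j,\phi_{s_j}(t^{(n_j)}))$. The letters are independent, and their laws depend continuously on $y$. For fixed $y$, any two possible values of $a_j$ have adjacent heads.

Let $K_j$ be the event that $x^j_a\in J(t^{(n_j)})$. It has probability $1$ when $y_j=0$. By the choice of $t$, it has probability $0$ when $y_j=M$. The Poincar\'e--Miranda theorem therefore gives a $y$ with
\begin{equation}\label{eq:dead}
 \Pr(K_j)=\frac1{4r}\qquad\text{for all }j\in[r].
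\end{equation}
Fix this $y$. Since $a$ determines $n_j$, we may regard $K_j$ as a set of possible values of $a$.

Let $R_j$ be the Hamming distance from $a$ to $K_j$, counted in letters, and put $\tau:=\sqrt{(r/2)\log(4r)}$. The lower tail in \eqref{eq:mcdiarmid} gives $1/(4r)=\Pr(R_j=0)\le\exp(-2(\E R_j)^2/r)$, so $\E R_j\le\tau$. As $\rho\ge2\tau$, the upper tail gives
\begin{equation}\label{eq:near}
 \Pr(R_j>\rho)\le\frac1{4r}.
\end{equation}

Next fix $j,k\in[r]$, and consider the candidates for $(a,k)$ with respect to $x^j$ and its marking. There are fewer than $M$ of them, and all have length $n_k$. They are determined by $n_k$ and the letters other than $a_k$, and these data are independent of $s_k$. So each candidate other than $t^{(n_k)}$ is confirmed with conditional probability at most $M/q$. The probability that this happens for some $j$, some $k$, and some candidate is at most $r^2M^2/q\le1/4$.

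Together with \eqref{eq:dead} and \eqref{eq:near}, this shows that with probability at least $1/4$ the following hold for every $j\in[r]$:
\begin{enumerate}[label=(\roman*)]
\item $a\notin K_j$;
\item some $b\in K_j$ differs from $a$ in at most $\rho$ letters;
\item with respect to $x^j$, every confirmed candidate for any pair $(a,k)$ is a prefix of $t$.
\end{enumerate}
Fix such a track $a$ and an index $j$, and put $v:=t^{(n_j)}$. By (i) we have $x^j_a\notin J(v)$, and in particular $v$ is nonempty. The track $b$ in (ii) is a possible value of the random track, so $b\in\mathcal N(a,j)$. Since $b\in K_j$, we have $x^j_b\in J(t^{(n)})$ for some $n\ge n_j-1$, and hence $x^j_b\in J(v^-)$. Thus $v$ is a confirmed candidate for $(a,j)$ with respect to $x^j$, and so $F_a(x^j)\ne\varnothing$. By (iii), $t\in F_a(x^j)$. This holds for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
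Let $r=\lfloor c(\log d)^{2/3}/\log\log d\rfloor$. If $c$ is small and $d$ is large, the rule of Proposition~\ref{prop:construction} has at most $d$ tracks. Lemma~\ref{lem:rule} then gives a family of boxes in $\R^d$ with no orthogonal star transversal, in which any $r$ or fewer members are met by one axis-parallel hyperplane. Hence $H_d\ge r+1$.
\end{proof}

\subsection{Three colors in dimension six}

For $c_d$, the value $3$ is already exceeded in small dimension. The second and third rules below are instances of the moving-knife argument of Dubins and Spanier \cite{DS}.

\begin{proposition}\label{prop:six}
We have $c_6=c_7=4$.
\end{proposition}

\begin{proof}
The upper bound is \eqref{eq:MO}. By Lemma~\ref{lem:rule}, it suffices to give three avoidance rules on six tracks that always have a common point on some track. Let $N=97$, and arrange the tracks in three rows of two. Call $t\in[N]$ \emph{free} for $x\in[N]^6$ if it is not a coordinate of $x$. All intervals below are intervals of integers.

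There are at least $91$ free points, forming at most $7$ runs. The first rule uses one run of at least $13$ free points on all six tracks.

For the second rule, let $l_e\le u_e$ be the coordinates of $x$ in row $e$. Name the rows $e_1,e_2,e_3$ so that $l_{e_1}\ge l_{e_2}$ and $u_{e_2}\ge u_{e_3}$. Use $[1,l_{e_1})$, $(l_{e_2},u_{e_2})$, and $(u_{e_3},N]$ on both tracks of the respective rows. Then each free point is covered on both tracks of some row.

For the third rule, name the tracks $a,b$ of each row so that $x_a\ge x_b$. Use $[1,x_a)$ on $a$ and $(x_b,N]$ on $b$. Then each free point is covered on some track of every row.

Given $x^1,x^2,x^3$, the run chosen for $x^1$ contains a point that is free for both $x^2$ and $x^3$. All three rules cover this point on a common track.
\end{proof}

\section{Open problems}\label{sec:open}

Our results give
\[
 c\,\frac{(\log d)^{2/3}}{\log\log d}\le H_d\le h_d\le c_d\le(4+o(1))\frac{\log d}{\log\log d},
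\]
and we do not know which end is closer to the truth. By Theorem~\ref{thm:fraction}, a better estimate for $\eps_r$ can change only the constant in the upper bound. Any improvement in its order must use the dimension in an essential way.

A matching lower bound would require examples with $r$ colors on $r^{O(r)}$ tracks. The construction of Section~\ref{sec:sharp} has the right proportion of common directions but far too many tracks. In Section~\ref{sec:lower}, the exponent $3/2$ comes from the concentration radius $\rho$, which is about $\sqrt r$. It would be interesting to combine the two constructions.

Two further questions are whether $\log(1/\eps_r)/(r\log r)$ converges, and whether $c_d/H_d$ is bounded. The small cases $c_4,c_5\in\{3,4\}$ also remain open, as does the least $d$ with $H_d>3$.

\appendix

\section{Standard tools and continuity details}\label{app:tools}

\subsection{Inequalities and fixed point theorems}

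For mutual information $I$ and relative entropy $\KL$ of finitely valued random variables, we refer to \cite{CT}. If $X_1,\ldots,X_n$ are independent, then the chain rule gives
\begin{equation}\label{eq:super}
 \sum_{i=1}^nI(X_i;V)\le I(X_1,\ldots,X_n;V)
\end{equation}
for every $V$. For probability measures $\nu,w$ and a real function $\varphi$ on a finite set, Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
 \KL(\nu\,\|\,w)\ge\sum_p\nu(p)\varphi(p)-\log\sum_pw(p)e^{\varphi(p)}.
\end{equation}
Pinsker's inequality states that $|\nu(A)-w(A)|\le\sqrt{\KL(\nu\,\|\,w)/2}$ for every event $A$. Maclaurin's inequality states that the $s$th elementary symmetric function of $m$ nonnegative numbers with mean $\gamma$ is at most $\binom ms\gamma^s$.

Suppose that $R$ is a function of $r$ independent variables and changes by at most $1$ when one variable changes. McDiarmid's inequality \cite{McDiarmid} states that, for $\tau\ge0$,
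\begin{equation}\label{eq:mcdiarmid}
 \Pr(R\ge\E R+\tau)\le e^{-2\tau^2/r}
 \qquad\text{and}\qquad
 \Pr(R\le\E R-\tau)\le e^{-2\tau^2/r}.
\end{equation}

Kakutani's theorem \cite{Kakutani} states that a correspondence from a nonempty compact convex subset of $\R^n$ to itself, with closed graph and nonempty convex values, has a fixed point. The Poincar\'e--Miranda theorem \cite{Kulpa} states that continuous functions $\Phi_1,\ldots,\Phi_r$ on $[0,M]^r$ have a common zero if each $\Phi_j$ is nonnegative where $y_j=0$ and nonpositive where $y_j=M$.

\subsection{Continuity in the balancing lemma}\label{app:continuity}

Fix a color, together with $i$, $S$, and $p$. For each value $y$ of $Y_S$, the probabilities
\[
 b_y:=\Pr(Y_S=y)\qquad\text{and}\qquad a_y:=\Pr\bigl(Y_S=y,\ p\in L_i(X)\bigr)
\]
are polynomials in $w$. We have $g_{i,S}(p)=\sum_yb_y\,\psi(a_y/b_y)$, where a term with $b_y=0$ is read as zero. Each term is continuous where $b_y>0$. It lies between $0$ and $b_y$, so it is also continuous where $b_y=0$.

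Changing every position $u_i$ by at most $\eta$ changes $S_i(\xi)$ only for $\xi$ in a set of measure at most $2d\eta$. Hence the measure of $\{\xi:S_i(\xi)=S\}$ is continuous in $u$ for each $S$. So $G^j_i(p)$ is a finite sum of products of continuous functions of $(w,u)$, and $\Gamma_i$ is continuous as well.

\end{document}
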